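\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\wh}{\widehat}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cU}{{\mathcal U}}

\begin{document}

\title[Biseparating maps and differentiable functions]{Nonlinear biseparating maps on spaces of differentiable functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng and Leung showed that a nonlinear biseparating map $T:C^p(X,E)\to C^q(Y,F)$, where $X$ and $Y$ are open sets in Banach spaces with bump functions, is locally determined through a homeomorphism $\vp:X\to Y$. We prove that $p=q$. Under a condition on the ambient spaces that holds for $\R^n$, Hilbert spaces and $c_0$, among others, we show that $\vp$ and $\vp^{-1}$ are weakly $C^p$. Thus $\vp$ is a $C^p$ diffeomorphism if $p=\infty$ or if $X$ is finite dimensional. For finite $p$, the map $T$ is then given by a pointwise formula, except possibly when $\dim X=1$ and $p\geq 2$, where there are counterexamples. No continuity of $T$ is assumed. For order isomorphisms the condition on the ambient spaces is not needed, and two problems of Leung and Tang are solved.
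\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By a theorem of Myers \cite{M}, the algebra of $C^p$ functions on a compact manifold determines its differentiable structure. Araujo \cite{A} showed that linearity and disjointness are enough for a conclusion of this kind. Let $X,Y$ be open sets in Euclidean spaces, let $E,F$ be Banach spaces and let $1\leq p,q<\infty$. He proved that a linear biseparating map $T:C^p(X,E)\to C^q(Y,F)$ can exist only if $p=q$, and that it is a weighted composition with a $C^p$ diffeomorphism. Continuous linear disjointness preserving maps over infinite dimensional domains were studied by Leung and Wang \cite{LW}.

Feng and Leung \cite{FL} removed linearity from the notion of a biseparating map. Write $f\perp_hg$ if, at each point, at least one of $f,g$ agrees with $h$. A bijection $T$ is {\em biseparating} if $f\perp_hg\iff Tf\perp_{Th}Tg$. Their main theorem \cite[Theorem 2.8]{FL} identifies these maps with the locally determined ones. For continuous, uniformly continuous and Lipschitz functions, they go on to obtain a pointwise formula
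\begin{equation}\label{formula}
Tf(y)=\Phi(y,f(\vp^{-1}(y))),
\end{equation}
in which the homeomorphism $\vp$ has the same regularity as the functions. For differentiable functions they obtain local determination through a homeomorphism, but neither the formula nor any smoothness of $\vp$.

Smoothness of $\vp$ was also left open in the theory of nonlinear order isomorphisms \cite{CC,LT}, where (\ref{formula}) is known. Leung and Tang ask in the introduction of \cite{LT} whether $\vp$ must be differentiable, or $C^p$, and note that this is unknown even for $p=1$ and $X=Y=\R$. They also ask whether $C^p(X)$ and $C^q(Y)$ can be order isomorphic when $p\neq q$. We know of no earlier solution of either problem.

Nonlinear maps can behave quite differently from linear ones. Throughout the paper, $\chi:\R\to[0,1]$ is a $C^\infty$ function that equals $1$ on $[-\frac12,\frac12]$ and has compact support in $(-1,1)$.

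\bigskip

\noindent{\bf Example}. Let $p\geq2$. For $u\in C^p(\R)$ and $x\neq0$, put $Su(x)=\chi(u(x)/|x|^{3/2})$. If $u(0)=u'(0)=0$, then $Su=1$ near $0$. Otherwise $Su=0$ near $0$. So $Su$ extends to a function in $C^p(\R)$, and $T(u,v)=(u,v+Su)$ is a biseparating map on $C^p(\R,\R^2)$. The functions $(0,0)$ and $(x,0)$ agree at $0$, but their images do not. Hence $T$ is not of the form (\ref{formula}). It is also discontinuous.

\bigskip

In spite of this, the differentiable structure can be recovered. Let $X,Y$ be open sets in Banach spaces $G,H$ with $C^p$, respectively $C^q$, bump functions, where $0\leq p,q\leq\infty$. Let $T:C^p(X,E)\to C^q(Y,F)$ be biseparating. We prove the following (Theorem \ref{main}).
\begin{enumerate}
\item Always $p=q$.
\item If $G$ and $H$ have the property $(B_p)$ defined in \S\ref{gen}, then $\vp$ and $\vp^{-1}$ are weakly $C^p$. In particular, $\vp$ is a $C^p$ diffeomorphism when $p=\infty$ or $\dim G<\infty$.
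\item Under the same assumption, (\ref{formula}) holds if $p=1$, and also if $p<\infty$ and $\dim G\geq2$.
\end{enumerate}
Property $(B_p)$ holds whenever there is a $C^p$ bump function with bounded derivatives, and it also holds for $c_0$. The word ``weakly'' cannot be deleted from (2), and (3) fails in all the remaining cases with $p\geq 1$. For maps of the form (\ref{formula}), statement (2) holds without $(B_p)$. This solves both problems of Leung and Tang in full (Theorem \ref{order}). We have not been able to decide whether $(B_p)$ can be dropped from (2) and (3) for general biseparating maps.

The paper is organized as follows. \S\ref{gen} contains a uniform boundedness principle that takes the place of continuity of $T$. It combines a gluing argument, in the tradition of the theorems of Peetre and Slov\'ak \cite{S}, with the Baire Category Theorem. The equality $p=q$ is proved in \S\ref{ord}. In \S\ref{fin}, we average $T$ over translations and apply the Implicit Function Theorem, which gives (2) for finite $p$. The use of Baire category together with long chains of small steps is adapted from the proof of \cite[Theorem 8.5]{FL}. When $p=\infty$, the map $T$ may involve derivatives. This case is treated in \S\ref{inf} by means of an extension of Joris's theorem \cite{J} that a function with smooth square and cube is smooth. Statement (3) is proved in \S\ref{pw}, and \S\ref{con} collects the results.

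\section{Generalities}\label{gen}

Let $G,H,E,F$ be nonzero real Banach spaces (complex spaces are regarded as real). Let $X\subseteq G$ and $Y\subseteq H$ be nonempty open sets and let $0\leq p,q\leq\infty$. Derivatives are Fr\'echet derivatives. A vector in $E$ is identified with the corresponding constant function. The letters $C$ and $c$ denote positive constants that may change from line to line.

\begin{Def}
A bijection $T:C^p(X,E)\to C^q(Y,F)$ is a {\em local isomorphism} if there is a homeomorphism $\vp:X\to Y$ such that, for all $f,g$ and every open set $U\subseteq X$, $f=g$ on $U$ if and only if $Tf=Tg$ on $\vp(U)$. It is {\em pointwise} if, moreover, $f(x)=g(x)\iff Tf(\vp(x))=Tg(\vp(x))$ for all $f,g$ and $x$.
\end{Def}

Thus $T$ is pointwise exactly when (\ref{formula}) holds with bijections $\Phi(y,\cdot):E\to F$. Every local isomorphism is biseparating. Indeed, $f\perp_hg$ if and only if $f$ or $g$ coincides with $h$ near each point of a dense set. The converse is our starting point. A {\em bump function} is a nonzero real function with bounded support.

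\begin{thm}[{\cite[Theorem 4.7]{FL}}]\label{FL}
If $G$ and $H$ support $C^p$ and $C^q$ bump functions respectively, then every biseparating map $T:C^p(X,E)\to C^q(Y,F)$ is a local isomorphism.
\end{thm}

A map $\vp:X\to Y$ is {\em weakly $C^p$} if $h\circ\vp\in C^p(X)$ for every $h\in H^*$.

\begin{thm}[Guti\'errez and Llavona \cite{GL}]\label{GL}
Let $p\geq1$ and let $\vp:X\to Y$ be weakly $C^p$. Then $\vp$ is $C^{p-1}$, and $g\circ\vp\in C^p(X)$ for every $g\in C^p(Y)$. In particular, weakly $C^\infty$ maps are $C^\infty$.
\end{thm}

From now until \S\ref{con}, $T$ is a local isomorphism and $\psi=\vp^{-1}$. We fix an arbitrary point $x_0\in X$ and put $y_0=\vp(x_0)$. Everything proved for $T$ also applies to $T^{-1}$. For $w\in C^p(G,E)$, let
\[ \|w\|_n=\max_{0\leq i\leq \min(n,p)}\ \sup_{x\in G}\|D^iw(x)\|.\]
The functions for which all these quantities are finite form a Fr\'echet space $\cK=C^p_*(G,E)$. We apply $T$ to functions on $G$ by restricting them to $X$.

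Bump functions will not be needed. Instead we use the functions $z\mapsto\chi(h(z-x)/\delta)$, where $h\in G^*$ and $\|h\|=1$. Their $i$-th derivatives are $O(\delta^{-i})$. If $x'\neq x$, $\delta=\|x'-x\|$ and $h(x'-x)=\delta$, such a function equals $1$ near $x$ and $0$ near $x'$. We call it a {\em cutoff separating $x$ from $x'$}.

\begin{lem}\label{glue}
Let $f\in C^p(X,E)$ and $\ep>0$, and let $j\leq q$ be finite. For all sufficiently large $n$,
\[ \|D^iT(f+w)(y)-D^iTf(y_0)\|\leq\ep\qquad(0\leq i\leq j,\ y\in B(y_0,1/n))\]
whenever $w\in C^p(G,E)$ vanishes near $x_0$ and $\|w\|_n\leq1/n$.
\end{lem}

\begin{proof}
If the assertion holds for one $n$, it holds for all larger $n$. So assume that it fails for every large $n$, with witnesses $w_n$ and $y_n$. Then $x_n=\psi(y_n)\to x_0$, and $x_n\neq x_0$ since $w_n$ vanishes near $x_0$. Let $\chi_n$ be a cutoff separating $x_n$ from $x_0$.

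Choose $n_1<n_2<\cdots$ inductively, with $\theta_k=\prod_{l<k}(1-\chi_{n_l})$, so that $\|\theta_kw_{n_k}\|_k\leq2^{-k}$ and so that $\chi_{n_l}$ and $w_{n_l}$ vanish near $x_{n_k}$ for all $l<k$. Then $w=\sum_{k\text{ even}}\theta_kw_{n_k}$ belongs to $C^p(G,E)$. Near $x_{n_k}$, it equals $w_{n_k}$ if $k$ is even and $0$ if $k$ is odd. Since $D^iT(f+w)$ is continuous, the odd $k$ show that $D^iT(f+w)(y_0)=D^iTf(y_0)$ for $i\leq j$. The even $k$ now give a contradiction.
\end{proof}

Let $1\leq j\leq q$ be finite. A {\em $j$-regular pair} $(O,V)$ consists of a set
\[ O=\{f\in\cK:\|f-f_0\|_N<\gamma\}\]
and an open ball $V\subseteq Y$ centered at $y_0$ such that
\[\sup\{\|D^iTf(y)\|:f\in O,\ y\in V,\ 0\leq i\leq j\}<\infty.\]
If $p$ is finite, we always take $N=p$. For such a pair, Taylor's formula gives
\begin{equation}\label{taylor}
\|Tf(y)-Tf'(y)\|\leq C\|y-y'\|^j
\end{equation}
whenever $y,y'\in V$ and $f,f'\in O$ agree near $\psi(y')$.

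\begin{prop}\label{baire}
Let $1\leq j\leq q$ be finite. Every nonempty open subset of $\cK$ contains the set $O$ of some $j$-regular pair $(O,V)$.
\end{prop}

\begin{proof}
Let $A_n$ be the set of $f\in\cK$ for which the conclusion of Lemma \ref{glue} holds with this $n$ and $\ep=1$, and for which $\|D^iTf(y_0)\|\leq n$, $i\leq j$. These sets cover $\cK$. By the Baire Category Theorem, the given open set contains a set $O$ of the required form in which some $A_n$ is dense. Let $V=B(y_0,1/n)$.

Take $f\in O$ and $y\in V\setminus\{y_0\}$, and let $\theta$ be a cutoff separating $\psi(y)$ from $x_0$. Choose $f'\in A_n$ with $\|\theta(f-f')\|_n\leq1/n$. Then $Tf=T(f'+\theta(f-f'))$ near $y$, so $\|D^iTf(y)\|\leq n+1$ for $i\leq j$. By continuity, this also holds at $y_0$.
\end{proof}

\begin{lem}\label{cont}
Let $(O,V)$ be a $j$-regular pair.
\begin{enumerate}
\item For $y\in V$ and $i<j$, the map $f\mapsto D^iTf(y)(v_1,\dots,v_i)$ is $\|\cdot\|_N$-continuous on $O$. For $i=j$, it is Borel.
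\item Let $z\mapsto f_z$ be a continuous map from a compact set $Z\subseteq\R^m$ into $O$. If $\la\in F^*$ and $\omega\in L^1(Z)$, then $y\mapsto\int_Z\la Tf_z(y)\,\omega(z)\,dz$ is $C^j$ on $V$. Its derivatives of order at most $j$ are bounded by $C\|\la\|\|\omega\|_1$, where $C$ depends only on $(O,V)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $\|f_n-f\|_N\to0$ in $O$. Take $y'\in V\setminus\{y\}$ and a cutoff $\theta$ separating $\psi(y)$ from $\psi(y')$. For large $n$, the function $f+\theta(f_n-f)$ lies in $O$. Hence $\|Tf_n(y)-Tf(y)\|\leq C\|y-y'\|^j$ by (\ref{taylor}). Letting $y'\to y$ settles the case $i=0$. The directional derivatives are limits of difference quotients, and the convergence is uniform on $O$ if $i<j$.

(2) For $i\leq j$, define a bounded multilinear form by
\[ I_i(y)(v_1,\dots,v_i)=\int_ZD^i(\la Tf_z)(y)(v_1,\dots,v_i)\,\omega(z)\,dz.\]
If $y_n\to y$ and $v_1^n,\dots,v^n_i$ are unit vectors, then $(I_i(y_n)-I_i(y))(v^n_1,\dots,v^n_i)\to0$ by dominated convergence. So $I_i$ is norm continuous. By Fubini's theorem, $I_i(y+v)-I_i(y)=\int_0^1I_{i+1}(y+tv)(v,\cdot)\,dt$ for $i<j$. Thus $I_i=D^iI_0$.
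\end{proof}

In particular, if $\omega$ is smooth with compact support in the interior of $Z$, then $\int\la Tf_z(y)\,\omega(z-t)\,dz$ is jointly $C^j$ in $(y,t)$ for small $t$. Its $t$-derivatives of every order are $C^j$ in $y$, with uniform bounds.

In order to bring arbitrary germs into $\cK$ with control of the norm, we use the following property of $G$.
\begin{itemize}
\item[$(B_p)$] There is a map $R\in C^p_*(G,G)$ such that $R(x)=x$ near $0$.
\end{itemize}
Such maps are the ``blid maps'' of Belitskii and Rayskin \cite{BR}, here required to have bounded derivatives. If $G$ has a $C^p_*$ bump function, then it has one, $b$, that equals $1$ near $0$, and $R(x)=b(x)x$ will do. This covers finite dimensional spaces, Hilbert spaces, and subspaces of $L^r$ when $p<r<\infty$ or $r$ is an even integer. For $c_0(\Gamma)$ and $C(K)$, apply $s\mapsto s\chi(s)$ coordinatewise.

\begin{lem}\label{ext}
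Suppose that $G$ has $(B_p)$ and that $m\leq p$ is finite. There is a constant $C_m$ with the following property. Let $u\in C^p(X,E)$, $x\in X$, $M>0$ and $0<\delta\leq1$ satisfy $\|D^iu(x)\|\leq M\delta^{m-i}$ for $0\leq i\leq m$. Let $h\in G^*$, $\|h\|=1$. Then there exists $w\in C^p(G,E)$ with $\|w\|_m\leq C_mM$ that agrees with $u$ near $x$ and vanishes near every point $z$ with $|h(z-x)|\geq\delta$.
\end{lem}

\begin{proof}
Assume that $x=0$. Let $P$ be the $m$-th Taylor polynomial of $u$ at $0$ and let $R_\sigma(z)=\sigma R(z/\sigma)$. For small $\sigma>0$, put
\[ w=\chi(h/\delta)\,\bigl(P\circ R_\delta+(u-P)\circ R_\sigma\bigr).\]
By the chain rule, for $i\leq m$ we have $\|D^i(P\circ R_\delta)\|\leq CM\delta^{m-i}$, while $\|D^i((u-P)\circ R_\sigma)\|=o(\sigma^{m-i})$ uniformly as $\sigma\to0$. Apply the Leibniz rule and take $\sigma$ small.
\end{proof}

\begin{lem}\label{jet}
Suppose that $p,q\geq1$ and that $G$ has $(B_p)$. For each $f\in C^p(X,E)$, there are a finite $m$, $1\leq m\leq p$, and $c>0$ such that $T(f+u)(y_0)=Tf(y_0)$ whenever $D^iu(x_0)=0$ for $0\leq i<m$ and $\|D^mu(x_0)\|<c$.
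\end{lem}

\begin{proof}
Take $n$ from Lemma \ref{glue} with $j=1$ and $\ep=1$. Let $m=\min(n,p)$ and $c=1/(nC_m)$. If $u$ is as in the statement and $x\neq x_0$ is close to $x_0$, then $\|D^iu(x)\|\leq c\|x-x_0\|^{m-i}$ for $i\leq m$. Lemma \ref{ext} gives $w$, with $\|w\|_n\leq1/n$, that agrees with $u$ near $x$ and vanishes near $x_0$. The function $T(f+w)-Tf$ vanishes at $y_0$, and its derivative is bounded by $2$ on $B(y_0,1/n)$. Hence
\[\|T(f+u)(\vp(x))-Tf(\vp(x))\|\leq2\|\vp(x)-y_0\|.\]
Let $x\to x_0$.
\end{proof}

\section{The order of differentiability}\label{ord}

Call $y\in Y$ {\em steep} if $\limsup_{y'\to y}\|\psi(y')-\psi(y)\|/\|y'-y\|>0$. The steep points are dense, since otherwise $D\psi=0$ on some ball. (This observation is used for continuous linear maps in \cite[Corollary 13]{LW}.)

\begin{lem}\label{chain}
Let $p$ be finite and let $(O,V)$ be a $j$-regular pair. Let $y\in V$ be steep, $x=\psi(y)$, and $f,f+u\in O$. Then $T(f+u)(y)=Tf(y)$ in each of the following cases.
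\begin{enumerate}
\item $j=p+1$.
\item $j=p$, $G$ has $(B_p)$ and $u(x)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $y_n\to y$ in $V\setminus\{y\}$ so that $\|y_n-y\|\leq C\delta_n$, where $\delta_n=\|\psi(y_n)-x\|$. There are functions $w_n\in\cK$ that agree with $u$ near $x$, vanish near $\psi(y_n)$ and satisfy $\|w_n\|_p\leq C\delta_n^{1-j}$. In case (1), multiply $u$ by a cutoff. In case (2), use Lemma \ref{ext}.

The segment from $f$ to $f+u$ is a compact subset of $O$. So there are positive integers $K_n\leq C\delta_n^{1-j}$ such that $f+tu+w_n/K_n\in O$ for $0\leq t\leq1$. This function agrees with $f+(t+1/K_n)u$ near $x$ and with $f+tu$ near $\psi(y_n)$. By (\ref{taylor}),
\[\|T(f+(t+1/K_n)u)(y)-T(f+tu)(y)\|\leq C\delta_n^j.\]
Summing over $t=l/K_n$, $0\leq l<K_n$, gives $\|T(f+u)(y)-Tf(y)\|\leq C\delta_n\to0$.
\end{proof}

\begin{thm}\label{pq}
If there is a local isomorphism $T:C^p(X,E)\to C^q(Y,F)$, then $p=q$.
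\end{thm}

\begin{proof}
Suppose that $p<q$, and take a $(p+1)$-regular pair $(O,V)$. By Lemma \ref{chain}(1), the functions $Tf$, $f\in O$, agree on a dense subset of $V$, and hence on $V$. So all functions in $O$ agree on $\psi(V)$. This is absurd, since $O$ contains $f_0+e$ for all small $e\in E$. The case $q<p$ is excluded by considering $T^{-1}$.
\end{proof}

From now on, $p=q\geq1$.

\begin{cor}\label{value}
Suppose that $p<\infty$, that $G$ has $(B_p)$ and that $(O,V)$ is a $p$-regular pair. For $f\in O$ and $y\in V$, the value $Tf(y)$ depends only on $y$ and $f(\psi(y))$.
\end{cor}

\begin{proof}
The function $\Theta(y,e)=T(f_0+e)(y)$, $\|e\|<\gamma$, is uniformly Lipschitz in $y\in V$ and continuous in $e$. So it is jointly continuous. By Lemma \ref{chain}(2), $Tf(y)=\Theta(y,(f-f_0)(\psi(y)))$ at steep points $y$. Both sides are continuous in $y$.
\end{proof}

\section{Smoothness of $\vp$ -- pointwise maps and finite order}\label{fin}

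\begin{prop}\label{ift}
Let $(O,V)$ be a $j$-regular pair. Assume that, for $f\in O$ and $y\in V$, the value $Tf(y)$ depends only on $y$ and $f(\psi(y))$. Assume also that $f\mapsto Tf(y_0)$ is not constant on $O$. Then $h\circ\psi$ is $C^j$ near $y_0$ for every $h\in G^*$.
\end{prop}

\begin{proof}
There are $e\in E$ with $\|e\|<\gamma$ and $\la\in F^*$ such that $W(y,s)=\la T(f_0+se)(y)$ satisfies $W(y_0,0)\neq W(y_0,1)$. Since $W(y_0,\cdot)$ is continuous on $[0,1]$, there exists $\omega\in C^\infty_c(0,1)$ with $\int W(y_0,s)\omega'(s)\,ds\neq0$. By Lemma \ref{cont},
\[ A(y,t)=\int W(y,s+t)\,\omega(s)\,ds=\int W(y,s)\,\omega(s-t)\,ds\]
is $C^j$ near $(y_0,0)$, and $\partial_tA(y_0,0)\neq0$.

Let $k\in C^\infty_*(G,\R)$ agree with $h-h(x_0)$ near $x_0$, and fix a small $\ep>0$. The first assumption gives
\[ A\bigl(y,\ep k(\psi(y))\bigr)=\int\la T\bigl(f_0+(s+\ep k)e\bigr)(y)\,\omega(s)\,ds.\]
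Call the right side $B(y)$. It is $C^j$ by Lemma \ref{cont}. Thus $t=\ep k(\psi(y))$ is a continuous solution of $A(y,t)=B(y)$ passing through $(y_0,0)$. By the Implicit Function Theorem, it is $C^j$ near $y_0$.
\end{proof}

If $T$ is pointwise, both assumptions of Proposition \ref{ift} hold for every regular pair. As $y_0$ and the finite number $j\leq p$ are arbitrary, we obtain the next result, in which $G$ and $H$ are unrestricted.

\begin{thm}\label{tpw}
Let $1\leq p\leq\infty$. If $T$ is pointwise, then $\vp$ and $\psi$ are weakly $C^p$.
\end{thm}

For a general $T$, we must show that $Tf(y_0)$ really varies on $O$. This is done by lifting a long path through $T^{-1}$ in small steps.

\begin{lem}\label{lift}
Suppose that $p<\infty$, that $G$ has $(B_p)$ and that $(O,V)$ is a $p$-regular pair. Let $\la\in F^*$ have norm one and attain it. There are an open ball $B(f_1,\tau)\subseteq O$ and $c>0$ such that, for all $y\neq y_0$ near $y_0$,
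\[ M(y):=\sup_{\|e\|<\tau}\la T(f_1+e)(y)-\la Tf_1(y)\ \geq\ c\Bigl(\frac{\|y-y_0\|}{\|\psi(y)-x_0\|}\Bigr)^p.\]
\end{lem}

\begin{proof}
Fix a unit vector $b\in F$ with $\la b=1$. Let $\ep=\gamma/(8C_p)$, where $C_p$ comes from Lemma \ref{ext}. For each $f\in B(f_0,\gamma/2)$, apply Lemma \ref{glue} to $T^{-1}$ and the function $Tf$, with $j=p$ and this $\ep$. By the Baire Category Theorem, a single $n$ works for all $f$ in a set $A$ that is dense in some ball $B(f_1,\tau)\subseteq B(f_0,\gamma/2)$.

Let $y\neq y_0$ be close to $y_0$. Put $x=\psi(y)$, $r=\|x-x_0\|$ and $\rho=\|y-y_0\|$. Let $w=\kappa\rho^p\theta b$, where $\theta$ is a cutoff on $H$ separating $y$ from $y_0$. Here $\kappa>0$ is chosen, independently of $y$, so that $\|w\|_p\leq1/n$.

\medskip
\noindent\underline{Claim}. If $\|e\|\leq\tau-4\ep r^p$, there exists $e'\in E$ with $\|e'-e\|\leq3\ep r^p$ and
\[\la T(f_1+e')(y)\geq\la T(f_1+e)(y)+\kappa\rho^p/2.\]

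By Lemma \ref{cont}(1), we may choose $f\in A$ so that
\[\|f-f_1-e\|_p\leq\ep r^p\quad\text{and}\quad\|Tf(y)-T(f_1+e)(y)\|\leq\kappa\rho^p/2.\]
Let $u=T^{-1}(Tf+w)-f$. Applying Lemma \ref{glue} to $w$ and to $0$, we see that $\|D^iu\|\leq2\ep$ on $B(x_0,1/n)$ for $i\leq p$. Since $u$ vanishes near $x_0$, we have $\|u(x)\|\leq2\ep r^p$. By Lemma \ref{ext} with $\delta=1$, $u$ agrees near $x$ with some $\tilde u\in\cK$ such that $\|\tilde u\|_p\leq\gamma/4$. Put $e'=(f+u-f_1)(x)$, so that $\|e'-e\|\leq3\ep r^p$. The functions $f_1+e'$ and $f+\tilde u$ lie in $O$ and agree at $x$. By Corollary \ref{value},
\[ T(f_1+e')(y)=T(f+\tilde u)(y)=Tf(y)+\kappa\rho^pb.\]
This proves the claim.

\medskip
Starting from $e=0$, the claim can be applied $\lfloor\tau/(4\ep r^p)\rfloor$ times in succession. For small $r$, this gives $M(y)\geq c(\rho/r)^p$.
\end{proof}

\begin{thm}\label{tfin}
Let $1\leq p<\infty$. If $G$ and $H$ have $(B_p)$, then $\vp$ and $\psi$ are weakly $C^p$.
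\end{thm}

\begin{proof}
Take a $p$-regular pair. The function $M$ of Lemma \ref{lift} is bounded and Lipschitz on $V$, since the functions $Tf$, $f\in O$, are uniformly so. Boundedness gives $\|y-y_0\|\leq C\|\psi(y)-x_0\|$ near $y_0$. The same argument for $T^{-1}$ gives $\|\psi(y)-x_0\|\leq C\|y-y_0\|$. Lemma \ref{lift} now shows that $M$ is bounded away from $0$ on a punctured neighborhood of $y_0$. Hence $M(y_0)>0$, so $f\mapsto Tf(y_0)$ is not constant on $O$. By Corollary \ref{value} and Proposition \ref{ift}, $\psi$ is weakly $C^p$. The same holds for $\vp$ by symmetry.
\end{proof}

\section{Smoothness of $\vp$ -- infinite order}\label{inf}

When $p=\infty$, Corollary \ref{value} is false, as the map $(u,v)\mapsto(u,v+u')$ shows. If $\eta$ is a coordinate of $\psi$, averaging will only give smoothness of the expressions
\begin{equation}\label{moment}
u_n=\sum_{l=0}^{\min(n,N)}\binom nl a_l\,\eta^{n-l},\qquad n\geq0,
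\end{equation}
where little is known about the coefficients $a_l$. Moreover, $a_0$ may vanish at $y_0$. For $N=1$, $a_0=1$ and $a_1=-\eta$, we have $u_n=(1-n)\eta^n$, which is the situation of Joris's theorem \cite{J}.

The next lemma is what we need. Expressions of the form (\ref{moment}) occur in the work of Roberts and Singh \cite{RS} on subintegral extensions. The use of power series rings follows the proof of Joris's theorem by Amemiya and Masuda \cite{AM}, and the field $K$ below is a version of Robinson's asymptotic field \cite{LR}.

\begin{lem}\label{joris}
Let $N,d,r$ be nonnegative integers. For every sufficiently large $j$ and every $C\geq1$, there exists $\delta_0>0$ with the following property. Let $0<\delta<\delta_0$, and let $\eta,a_0,\dots,a_N$ be continuous real functions on $[0,\delta]$ with
\[ |\eta|\leq1,\qquad|a_l|\leq C,\qquad\sup|a_0|\geq\delta^d.\]
Suppose that, for each $n\leq j$, the function $u_n$ in {\rm(\ref{moment})} is uniformly within $C\delta^j$ of a polynomial of degree less than $j$ whose coefficients are bounded by $C$. Then $\int_0^\delta|\eta-P|\leq\delta^{r+3/2}$ for some polynomial $P$ of degree at most $r$.
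\end{lem}

\begin{proof}
Otherwise, for infinitely many $j$, there is a constant $C_j$ for which counterexamples exist with arbitrarily small $\delta$. For each such $j$, choose one with $jC_j\leq\delta_j^{-1/j}$. Let $\cU$ be a free ultrafilter on this set of indices. From here on, $\delta,\eta,a_l,u_n$ denote sequences indexed by $j$.

For a sequence $B=(B_j)$ of bounded functions $B_j:[0,\delta_j]\to\R$, let
\[\nu(B)=\lim_{\cU}\frac{\log\sup|B_j|}{\log\delta_j}.\]
Call $B$ {\em negligible} if $\nu(B)=\infty$. The sequences of constants with $\nu>-\infty$, taken modulo the negligible ones, form a field $K$ on which $\nu$ is a real valuation. Let $\cO=\{c\in K:\nu(c)\geq0\}$. By equivalence of norms on polynomials of a fixed degree,
\[\nu\Bigl(\sum_{i<m}c_ix^i\Bigr)=\min_{i<m}\,(\nu(c_i)+i).\]

Let $\cR$ consist of the sequences $B$ for which there is a formal series $\wh B=\sum c_ix^i\in\cO[[x]]$ with $\nu(B-\sum_{i<m}c_ix^i)\geq m$ for all $m$. Then $\cR$ is a real algebra, and $B\mapsto\wh B$ is a well defined homomorphism whose kernel consists of the negligible sequences. Since $\nu((jC_j))=0$, the hypothesis shows that $u_n\in\cR$ for every $n$.

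\medskip
\noindent\underline{Step 1}. There is a non-negligible $B_0$ such that $B_0\eta^n\in\cR$ for all $n\geq0$.

Let $m$ be the largest index for which $a_m$ is not negligible. It exists because $\nu(a_0)\leq d$. For $Q\in\R[s]$, put $\mu(Q)=\sum_la_lQ^{(l)}(\eta)/l!$. Since $\mu(s^n)=u_n$, we have $\mu(Q)\in\cR$. A unitriangular change of basis gives, at each point,
\[\det\bigl(\mu(s^{\alpha+\beta}Q)\bigr)_{0\leq\alpha,\beta\leq m}=\det\bigl(\mu((s-\eta)^{\alpha+\beta}Q)\bigr)_{0\leq\alpha,\beta\leq m}.\]
The left side belongs to $\cR$. On the right, all entries have $\nu\geq0$. Those with $\alpha+\beta>m$ are negligible, and those with $\alpha+\beta=m$ equal $a_mQ(\eta)$ up to negligible terms. Hence $(a_mQ(\eta))^{m+1}\in\cR$. Take $Q=1+ts^n$ for $m+2$ real values of $t$ and extract the constant and linear terms in $t$. This proves the assertion, with $B_0=a_m^{m+1}$.

\medskip
\noindent\underline{Step 2}. Put $B_n=B_0\eta^n$ and $\wh\eta=\wh{B_1}/\wh{B_0}\in K((x))$. Then $\wh\eta\in\cO[[x]]$.

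From $B_nB_0^{n-1}=B_1^n$ we get $\wh{B_0}\,\wh\eta^{\,n}=\wh{B_n}\in\cO[[x]]$ for all $n$. So $\wh\eta$ has no negative powers of $x$; say $\wh\eta=\sum_{i\geq0}c_ix^i$. Let $b$ be the first nonzero coefficient of $\wh{B_0}$. Suppose that $c_l\in\cO$ for $l<i$. Then $\wh{B_0}\,(\wh\eta-\sum_{l<i}c_lx^l)^n$ belongs to $\cO[[x]]$, and $bc_i^n$ is one of its coefficients. Thus $\nu(b)+n\nu(c_i)\geq0$ for all $n$, and so $c_i\in\cO$.

\medskip
\noindent\underline{Step 3}. Put $P_M=\sum_{i\leq M}c_ix^i$. Then $\nu(\int_0^\delta|\eta-P_r|)\geq r+2$.

Write $\wh{B_0}=\sum b_ix^i$, and let $k$ be the largest index at which $\nu(b_i)+i$ is minimal. Fix a large integer $L$ and let $S=\sum_{i\leq2L}b_ix^i$. The series of $B_0(\eta-P_{2L})\in\cR$ is divisible by $x^{2L+1}$. Hence, for $\cU$-almost all $j$, the inequalities
\[|B_0(\eta-P_{2L})|\leq\delta^{2L},\qquad|B_0-S|\leq\delta^{2L},\qquad|S^{(k)}|\geq|b_k|/2\]
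hold on $[0,\delta]$.

Let $Z=\{|S|\leq2\delta^L\}$. If $k=0$, then $Z$ is empty for large $L$. If $k\geq1$, the elementary sublevel set estimate shows that the measure of $Z$ is at most a constant, depending only on $k$, times $(\delta^L/|b_k|)^{1/k}$. In either case, it is at most $\delta^{r+2}$ once $L$ is large enough. Outside $Z$, we have $|B_0|\geq\delta^L$ and so $|\eta-P_{2L}|\leq\delta^L$. Since $\nu(P_{2L}-P_r)\geq r+1$ and $\nu(\eta-P_r)\geq0$, the assertion follows.

\medskip
Step 3 contradicts the fact that $\int_0^\delta|\eta-P_r|>\delta^{r+3/2}$ for every $j$.
\end{proof}

We will use the following case of Campanato's theorem \cite{C}. Let $\eta$ be continuous on a compact interval $I$, with $|\eta|\leq1$. Suppose that, for every subinterval $J$ of length $\delta<\delta_0$, there is a polynomial $P$ of degree at most $r$ with $\int_J|\eta-P|\leq\delta^{r+3/2}$. Then $\eta\in C^r(I)$, and its $C^r$ norm is bounded in terms of $r$, $\delta_0$ and the length of $I$.

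\begin{lem}\label{lines}
Let $r\geq1$, let $\eta$ be a continuous function on an open ball $V\subseteq H$, and let $B\subseteq H$ be an open ball. Suppose that the functions $t\mapsto\eta(y+tv')$, $y\in V$, $v'\in B$, are $C^r$ and that their derivatives of order at most $r$ are uniformly bounded. Then $\eta\in C^{r-1}(V)$.
\end{lem}

\begin{proof}
Let $v$ be the center of $B$. Restrict $\eta$ to a finite dimensional affine subspace parallel to $v$. For $1\leq i\leq r$ and small vectors $w_1,\dots,w_i$ parallel to this subspace, polarization gives
\[ i!\,\partial_{w_1}\cdots\partial_{w_i}\eta=\sum_{S\subseteq\{1,\dots,i\}}(-1)^{i-|S|}\,\partial^{\,i}_{v+\sum_{l\in S}w_l}\eta\]
in the sense of distributions. So $\|\partial_{w_1}\cdots\partial_{w_i}\eta\|_\infty\leq C\|w_1\|\cdots\|w_i\|$ for all such vectors, with $C$ independent of the subspace. It follows that the G\^ateaux derivatives of $\eta$ of order less than $r$ exist, are bounded multilinear forms, and are Lipschitz in norm on $V$. They are therefore Fr\'echet derivatives.
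\end{proof}

\begin{thm}\label{tinf}
Let $p=\infty$. If $G$ and $H$ have $(B_\infty)$, then $\vp$ is a $C^\infty$ diffeomorphism.
\end{thm}

\begin{proof}
Let $\xi\in C_*^\infty(G,\R)$ with $|\xi|\leq1$, and put $\eta=\xi\circ\psi$. Fix $r\geq1$. We show that $\eta$ is $C^{r-1}$ near $y_0$. Since every functional in $G^*$ agrees near $x_0$ with such a $\xi$ up to an additive constant, the theorem then follows from Theorem \ref{GL} and symmetry. Fix $0\neq e\in E$.

\medskip
\noindent\underline{Step 1}. Finite order.

Take a $1$-regular pair $(O_1,V_1)$, with $O_1$ defined by the norm $\|\cdot\|_N$. Let $f\in O_1$ and $y\in V_1$. If the polynomial $Q(s)$ is divisible by $(s-\eta(y))^{N+1}$, then
\begin{equation}\label{finord}
T(f+Q(\xi)e)(y)=Tf(y).
\end{equation}
Indeed, the function $\chi((\xi-\eta(y))/\delta)\,Q(\xi)e$ agrees with $Q(\xi)e$ near $\psi(y)$, and it tends to $0$ in $\|\cdot\|_N$ as $\delta\to0$. So Lemma \ref{cont}(1) applies.

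\medskip
\noindent\underline{Step 2}. Choice of a base function.

For each $f\in O_1$, apply Lemma \ref{jet} to $T^{-1}$ and $Tf$. By the Baire Category Theorem, there are an integer $d$ and a set $D$, dense in a nonempty open set $O_2\subseteq O_1$, with the following property. If $f\in D$ and $f'(x_0)\neq f(x_0)$, then some derivative of $Tf'-Tf$ of order at most $d$ is nonzero at $y_0$.

Only now do we choose $j>d$, large enough for Lemma \ref{joris} with the parameters $N$, $d+2$ and $r$. Take a $j$-regular pair $(O,V)$ with $O\subseteq O_2$ and $V\subseteq V_1$, and fix $f\in D\cap O$.

\medskip
\noindent\underline{Step 3}. Averaging.

Let $\Pi$ be the space of real polynomials of degree at most $N$. Let $\Pi_0$ be a small open ball about $0$ in $\Pi$, so that $f+P(\xi)e\in O$ for $P\in3\Pi_0$. Apply Step 2 to $f'=f+te$ for a small $t\neq0$. We obtain $i\leq d$, $\la\in F^*$ and $v\in H$ such that, with
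\[ W(y,P)=\la T(f+P(\xi)e)(y),\]
the function $P\mapsto D^i_yW(y_0,P)(v,\dots,v)$ takes different values at the constant polynomials $0$ and $t$. This function is continuous by Lemma \ref{cont}(1). So its distributional derivative in the direction of the polynomial $1$ is nonzero on $\Pi_0$.

For $\omega\in C_c^\infty(\Pi_0)$ and $Q\in\Pi_0$, put
\begin{gather*}
A(y,Q)=\int W(y,P+Q)\,\omega(P)\,dP,\\
a_l(y)=D_QA(y,0)\bigl[(s-\eta(y))^l\bigr],\qquad 0\leq l\leq N.
\end{gather*}
By Lemma \ref{cont}, the $a_l$ are bounded and continuous on $V$, and $a_0$ is $C^j$. By the previous paragraph, $\omega$ can be chosen so that $D^ia_0(y_0)(v,\dots,v)\neq0$. Hence there are balls $V'\subseteq V$ about $y_0$ and $B$ about $v$ such that $|D^ia_0(y)(v',\dots,v')|\geq c$ on $V'\times B$. Consequently,
\begin{equation}\label{lower}
\sup_{0\leq x\leq\delta}|a_0(y+xv')|\geq c\,\delta^d
\end{equation}
whenever $v'\in B$, $\delta\leq1$ and the segment $y+[0,\delta]v'$ lies in $V'$.

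\medskip
\noindent\underline{Step 4}. Application of Lemma \ref{joris}.

For $n\leq j$, let $Q_{n,y}\in\Pi$ be the $N$-th Taylor polynomial of $s^n$ at $\eta(y)$. By (\ref{finord}), for small $t$,
\[ A_n(y,t):=A(y,tQ_{n,y})=\int\la T\bigl(f+P(\xi)e+t\xi^ne\bigr)(y)\,\omega(P)\,dP.\]
The second expression shows that $A_n$ is $C^j$ in $y$, with bounds independent of $t$. The first shows that $A_n$ is $C^\infty$ in $t$, with bounds independent of $y$, and that $\partial_tA_n(y,0)=u_n(y)$, where $u_n$ is given by (\ref{moment}). By Lagrange interpolation in $t$, there are constants $\kappa_l$ such that
\[\delta\,u_n(y)=\sum_{l=0}^j\kappa_lA_n(y,l\delta)+O(\delta^{j+1})\]
uniformly in $y$.

Consider a segment as in (\ref{lower}), with $\delta$ small. By Taylor's formula, $x\mapsto\delta u_n(y+xv')$ is within $C\delta^j$ of a polynomial of degree less than $j$ with coefficients bounded by $C$. Also $\sup|\delta a_0|\geq\delta^{d+2}$ on the segment. Thus Lemma \ref{joris} applies to $\eta,\delta a_0,\dots,\delta a_N$, with $C$ and $\delta_0$ independent of the segment. By Campanato's theorem, $\eta$ satisfies the hypothesis of Lemma \ref{lines} on a smaller ball about $y_0$. Hence it is $C^{r-1}$ there.
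\end{proof}

\section{Pointwise representation}\label{pw}

\begin{thm}\label{trep}
Suppose that $1\leq p<\infty$ and that $G$ and $H$ have $(B_p)$. If $p=1$ or $\dim G\geq2$, then $T$ is pointwise.
\end{thm}

\begin{proof}
Since $\vp$ is a homeomorphism, $\dim G\geq2$ if and only if $\dim H\geq2$. By symmetry, it is enough to show that $u(x_0)=0$ implies $T(f+u)(y_0)=Tf(y_0)$. If $p=1$, then $t\mapsto T(f+tu)(y_0)$ is locally constant by Lemma \ref{jet}, and we are done.

Let $p\geq2$ and $\dim G\geq2$, and assume that $x_0=0$. By Lemma \ref{ext}, we may take $u$ to be defined on $G$. If $\pi$ is a rank one projection, each of $u\circ\pi$ and $u-u\circ\pi$ vanishes on a line through $0$. So we may assume that $u$ vanishes on a compact segment $\Lambda\subseteq X$ centered at $0$. Fix $\la\in F^*$ and put
\[ W(x,t)=\la T(f+tu)(\vp(x)),\qquad x\in\Lambda,\ t\in\R.\]
By Theorems \ref{tfin} and \ref{GL}, $\vp$ is Lipschitz on $\Lambda$ and $W(\cdot,t)\in C^p(\Lambda)$. We will show that $W$ does not depend on $t$.

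\medskip
\noindent\underline{Claim}. For each $t$, there are an integer $n$ and a nonempty set $D\subseteq\Lambda$ of at most $n$ points such that, with $\delta=|t'-t|^{1/(p-1)}$,
\begin{equation}\label{cusp}
|W(x,t')-W(x,t)|\leq n\delta^p\quad\text{whenever }\operatorname{dist}(x,D)\geq n\delta.
\end{equation}

Let $z\in\Lambda$. Apply Lemma \ref{glue} to $f+tu$ at the point $z$, with $j=p$ and $\ep=1$, to obtain an integer $n_z$. Let $x\in\Lambda$ be close to $z$, and suppose that $0<K\delta\leq\|x-z\|$. Let $x'$ be the point between $x$ and $z$ at distance $K\delta$ from $x$. Since $u(x)=0$, Lemma \ref{ext} gives a function $w$ that agrees with $(t'-t)u$ near $x$, vanishes near $x'$ and near $z$, and satisfies
\[\|w\|_p\leq C|t'-t|(K\delta)^{1-p}=CK^{1-p}.\]
Fix $K=K_z$ so that this is at most $1/n_z$. The function $T(f+tu+w)-T(f+tu)$ vanishes near $\vp(x')$, and its $p$-th derivative is bounded by $2$ on $B(\vp(z),1/n_z)$. Hence
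\[|W(x,t')-W(x,t)|\leq C\|\vp(x)-\vp(x')\|^p\leq C(K_z\delta)^p.\]
Finitely many neighborhoods of points $z$ cover $\Lambda$, and the claim follows.

\medskip
In particular,
\begin{equation}\label{limit}
\lim_{t'\to t}W(x,t')=W(x,t)\quad\text{for all but finitely many }x\in\Lambda.
\end{equation}
Let $Z$ be the closed set of those $t$ near which the map $t'\mapsto W(\cdot,t')$ is not constant. Suppose that $Z\neq\emptyset$. By the Baire Category Theorem, there are an integer $n$, an open interval $I$ meeting $Z$, and a dense subset $A$ of $Z\cap I$ such that every $t\in A$ satisfies the claim with this $n$ and has $\|W(\cdot,t)\|_{C^p(\Lambda)}\leq n$. We may take $I$ as short as we please.

Let $t\neq t'$ be in $A$ and put $\Delta=W(\cdot,t')-W(\cdot,t)$. By (\ref{cusp}), $|\Delta|\leq n\delta^p$ outside a set of length at most $2n^2\delta$. On any subsegment of length $4n^2\delta$, the function $\Delta$ is within $C\delta^p$ of a polynomial of degree less than $p$. This polynomial is $O(\delta^p)$ on at least half of the subsegment, and therefore on all of it. Thus
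\begin{equation}\label{holder}
\sup_{x\in\Lambda}|W(x,t')-W(x,t)|\leq C|t'-t|^{p/(p-1)}.
\end{equation}

By (\ref{limit}) and continuity in $x$, (\ref{holder}) extends to all $t,t'\in Z\cap I$. For the same reasons, $W(\cdot,t)$ is independent of $t$ on the closure of each component of $\R\setminus Z$. So (\ref{holder}) holds for all $t,t'\in I$. As the exponent exceeds $1$, $W(\cdot,t)$ is independent of $t\in I$. This contradicts $Z\cap I\neq\emptyset$. Hence $Z$ is empty, and $W(0,1)=W(0,0)$ for every $\la$.
\end{proof}

\noindent{\bf Remark}. The restrictions on $p$ and $\dim G$ are necessary. The Example in the Introduction covers $\dim G=1$ and $p\geq2$. For $p=\infty$ and any $G$, take $T(u,v)=(u,v+\partial_wu)$ on $C^\infty(X,\R^2)$, where $0\neq w\in G$.

\section{Biseparating maps and order isomorphisms}\label{con}

Theorems \ref{FL}, \ref{GL}, \ref{pq}, \ref{tpw}, \ref{tfin}, \ref{tinf} and \ref{trep} combine to give the main result.

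\begin{thm}\label{main}
Let $0\leq p,q\leq\infty$. Let $X$ and $Y$ be nonempty open sets in nonzero Banach spaces $G$ and $H$ that support $C^p$ and $C^q$ bump functions respectively, and let $E,F$ be nonzero Banach spaces. Suppose that $T:C^p(X,E)\to C^q(Y,F)$ is a biseparating map, with associated homeomorphism $\vp$. Then $p=q$. If $p\geq1$, the following also hold.
\begin{enumerate}
\item If $G$ and $H$ have $(B_p)$, or if $T$ is pointwise, then $\vp$ and $\vp^{-1}$ are weakly $C^p$. Hence $\vp$ is a $C^p$ diffeomorphism if $p=\infty$ or $\dim G<\infty$, and a $C^{p-1}$ diffeomorphism if $2\leq p<\infty$.
\item Suppose that $G$ and $H$ have $(B_p)$, that $p<\infty$, and that $p=1$ or $\dim G\geq2$. Then there are bijections $\Phi(y,\cdot):E\to F$ such that
\[ Tf(y)=\Phi(y,f(\vp^{-1}(y)))\quad\text{for all $f\in C^p(X,E)$ and all $y\in Y$}.\]
\end{enumerate}
\end{thm}

In finite dimensions, all hypotheses on $G$ and $H$ other than $\dim G\geq 2$ are automatic.

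An {\em order isomorphism} is a bijection $T$, not assumed linear, such that $f\leq g\iff Tf\leq Tg$. Let $X,Y,G,H$ be as in Theorem \ref{main}. Leung and Tang \cite[\S4]{LT} showed that every order isomorphism $T:C^p(X)\to C^q(Y)$ has the form (\ref{formula}), with $\vp$ a homeomorphism and each $\Phi(y,\cdot)$ a bijection of $\R$. Thus it is a pointwise local isomorphism.

\begin{thm}\label{order}
Let $X,Y,G,H$ be as in Theorem \ref{main} and let $1\leq p,q\leq\infty$. A homeomorphism $\vp:X\to Y$ is associated with some order isomorphism from $C^p(X)$ onto $C^q(Y)$ if and only if $p=q$ and both $\vp$ and $\vp^{-1}$ are weakly $C^p$.
\end{thm}

\begin{proof}
Necessity follows from Theorems \ref{pq} and \ref{tpw}. For sufficiency, $f\mapsto f\circ\vp^{-1}$ is an order isomorphism by Theorem \ref{GL}.
\end{proof}

So the second problem of Leung and Tang has a negative answer. The first has a positive answer in finite dimensions and for $p=\infty$. For finite $p$ in infinite dimensions, the weak conclusion cannot be improved to the strong one. This is due to the gap between weak and norm smoothness, for which see \cite{GL}. We give an example for completeness.

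\begin{ex}
Let $1\leq p<\infty$ and let $(e_n)$ be the unit vector basis of $\ell^2$. Put
\[ c(t)=\sum_{n\geq1}4^{-np}\,\chi\bigl(4^{n+1}(t-4^{-n})\bigr)\,e_n.\]
The terms have disjoint supports and $e_n\to0$ weakly. So $c$ is weakly $C^p$, and its weak derivatives of order at most $p$ vanish at $0$. Since $\|c(4^{-n})\|=4^{-np}$, it is not $p$ times differentiable at $0$. The homeomorphism $\vp(t,z)=(t,z+c(t))$ of $\R\oplus\ell^2$ and its inverse are weakly $C^p$. Thus $\vp$ is associated with an order isomorphism of $C^p(\R\oplus\ell^2)$, although it is not $C^p$. For $p=1$, it is not even differentiable.
\end{ex}

\end{document}
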